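\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\LB}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\En}{\mathcal{E}}

\title{A short construction of Liouville Brownian motion at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of the theorem of Rhodes and Vargas which constructs the critical Liouville Brownian motion. The convergence of the change of times rests on a single two-point estimate, obtained from It\^o's formula, for a martingale stopped at a moving barrier. The same estimate gives the Seneta-Heyde norming. The passage from one starting point to all of them, and the fact that the critical measure does not charge polar sets, then follow from the Markov property of Brownian motion. No Bessel process, capacity estimate or coupling is used.

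We also show that the statement for \emph{every} starting point needs a correction: the change of times can be instantly infinite from a dense polar set of points.
\end{abstract}

\noindent{\footnotesize{\bf Key words or phrases:} critical Gaussian multiplicative chaos, Liouville Brownian motion, additive functionals, polar sets.}

\tableofcontents

\section{Introduction}

\subsection{Physics motivations}
In two-dimensional quantum gravity, the geometry of a surface is described by a random metric $e^{\gamma X(x)}dx^2$, where $X$ is a log-correlated Gaussian field. The endpoint $\gamma=2$ corresponds to matter of central charge $1$. At this value the usual renormalization of the volume form gives zero, and the right object is the derivative measure $M'(dx)=-X(x)e^{2X(x)}dx$ of \cite{DRSV1,DRSV2}.

The diffusion attached to such a metric is the Liouville Brownian motion (LBM). It was built in \cite{Ber15,GRV} for $\gamma<2$, and by Rhodes and Vargas \cite{RV} for $\gamma=2$. In the critical case it is a planar Brownian motion $B$ run with the inverse of the clock
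$$F'(s)=-\int_0^sX(B_r)e^{2X(B_r)}\,dr .$$
One must first give a meaning to this integral for one starting point. One must then do so for all starting points in a single realization of $X$, and identify $M'$ as the Revuz measure of $F'$. The purpose of this paper is to simplify both steps.

\subsection{Strategy and results}
As usual, we cut off the field and use a barrier which, with high probability, the field never reaches. This turns the derivative martingale into a nonnegative martingale, and the difficulty is to prove its uniform integrability. We \emph{stop} it at a second, moving barrier of size $\eta$. By optional stopping, this costs $O(\eta)$ in $L^1$ (Lemma \ref{cost}). The stopped martingale obeys a deterministic bound, which controls the interaction of two points $x,y$ down to the scale $|x-y|$. Below that scale the interaction is a supermartingale, up to a bounded factor (Lemma \ref{twopoint}). These two lemmas give both the derivative and the Seneta-Heyde normalizations.

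The second step needs no further estimate. The set of paths along which the clock converges is stable under time shifts. If such a set has full probability from one point, then it has full probability from every point outside a polar set (Lemma \ref{shift}). The Revuz formula follows from uniform integrability and Fubini's theorem, and it implies that $M'$ does not charge polar sets.

The outcome is Theorem \ref{main}, proved in Sections \ref{fixed} and \ref{markov}. It covers the construction in \cite{RV}, namely Theorems 2.1, 2.2, 3.6, 3.13, 3.15, 3.18, 4.18 and Proposition 4.20 there, and dispenses with the assumptions [A.5], [A.6] and [A.6'] of that paper. There is one exception. Theorem 4.18 of \cite{RV} states that the clock is finite near time $0$ from every starting point. We prove this outside a polar set, and Theorem \ref{traps} shows that it is false in general. Section \ref{further} contains this counterexample and a bound on the size of balls; neither is used in the construction.

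We do not revisit the results that \cite{RV} derives afterwards on the Green function and the heat kernel. Nor do we reprove its Theorem 4.21, on the quenched convergence in law of the regularized diffusions, as stated there: we obtain that convergence along subsequences.

\subsection{Discussion about earlier proofs}
For a fixed starting point, the closest work is that of Lacoin \cite{Lac2}, which builds on \cite{Lac1}. It reports a gap in the second moment argument of \cite{RV} and repairs it for kernels with an almost star-scale invariant part. It does so by discarding the points that cross a second barrier, taken from the lower envelope of the $3d$-Bessel process. We borrow from it the second barrier and the principle of approximating in $L^1$ by a family bounded in $L^2$; see \cite{Ber17} for the subcritical version of this principle. The first barrier comes from \cite{DRSV1}. Our bound on the maximum is a classical first moment argument, close in spirit to the one in \cite{Lac1}. Conditional expectations were used for the Seneta-Heyde norming in \cite{AS,BM,Lac1}, and martingale brackets for complex chaos in \cite{Lac3}. What differs here is that we stop instead of discarding. The Bessel estimates and the explicit two-point Gaussian computations then disappear, and long-range correlations need no separate treatment.

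For all starting points, \cite{RV} proves capacity estimates for $M'$, couples Brownian motions started from nearby points, and identifies the result through the uniqueness theorem for additive functionals. We follow instead the pathwise viewpoint of Andres and Kajino \cite[Propositions 2.4 and 2.5]{AK}. They work in the subcritical case and define the clock on $]0,\infty[$ through the limits of its increments. At criticality, we combine this with the strong Markov property to handle time $0$.

Finally, the counterexample relies on the presence of unusually heavy small squares. Their sharp order of magnitude was found for cascades in \cite{BKNSW}. For critical chaos it was recently found by Wong \cite[Theorem 1.6]{Wong}, who deduces that the spectrum of the critical LBM is not discrete. We include a proof of the weaker bound that we need.

\section{Setup}

\subsection{Notations}
We write $B$ for the coordinate process on $C(\R_+,\R^2)$ and $\theta_s$ for the shifts. The law of planar Brownian motion started at $x$ is $\Pb_x$, its kernel is $p_s(x,y)$ and its semigroup is $P_s$. The symbols $\Pb,\E$ without index refer to the field, which is independent of $B$. A Borel set is \emph{polar} if, from every starting point, $B$ almost surely avoids it at all positive times; equivalently, it has zero capacity. We set $\mu(f)=\int f\,d\mu$ and $\ell(z)=\ln_+(1/|z|)$.

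\subsection{The log-correlated field}
We index the cutoff $\epsilon$ by $t=\ln(1/\epsilon)$. Let $(X_t(x))_{t\ge0,x\in\R^2}$ be a centered Gaussian field with
$$\E[X_t(x)X_{t'}(y)]=K_{t\wedge t'}(x,y),\qquad K_t(x,y)=\int_1^{e^t}\frac{k(u,x,y)}{u}\,du,$$
where each $k(u,\cdot,\cdot)$ is a covariance kernel. Put $\sigma_t(x)=K_t(x,x)$ and $H_t(x)=\sigma_t(x)-t$. We make the first four assumptions of \cite{RV}. In them, $x$ ranges over an arbitrary compact set, on which $C$ may depend.
\begin{description}
\item[A.1] The function $k$ is continuous and $k\ge0$.
\item[A.2] $|k(u,x,x)-k(u,x,y)|\le Cu|x-y|$ for all $u\ge1$ and $y\in\R^2$.
\item[A.3] $K_\infty(x,y)-K_{\ell(x-y)}(x,y)\le C$ for all $y\ne x$.
\item[A.4] The functions $H_t$ are Lipschitz on compact sets, uniformly in $t$, and converge pointwise to a function $H$.
\end{description}
Let $D$ be a closed square. Then $H_t\to H$ uniformly on $D$, and for $x,y\in D$,
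\begin{equation}\label{cov}
|\sigma_t(x)-t|\le C,\qquad |\sigma_t(x)-K_t(x,y)|\le Ce^t|x-y|,\qquad K_\infty(x,y)\le\ell(x-y)+C.
\end{equation}
By Kolmogorov's criterion we may take $X$ jointly continuous. In the filtration $(\mathcal F_t)$ of the field, the processes $X_\cdot(x)$ are martingales with brackets $\langle X(x),X(y)\rangle_t=K_t(x,y)$. By [A.1], these brackets are nondecreasing.

For $\beta\ge1$, set
\begin{equation}\label{Rw}
R_t=\beta+2\sigma_t-X_t,\qquad w_t=e^{2X_t-2\sigma_t}=e^{2\beta+2\sigma_t-2R_t},\qquad \tau_0=\inf\{t;\,R_t\le0\}.
\end{equation}
All of these depend on a point $x$, which we often omit. Under $\widetilde\Pb=\widetilde\Pb^{x,t}=w_t(x)\cdot\Pb$, the field $X_u(y)$ is shifted by $2K_{u\wedge t}(x,y)$ (Cameron-Martin). In particular $(R_u(x))_{u\le t}$ has the law of $(W_{\sigma_u(x)})_{u\le t}$, where $W$ is a linear Brownian motion started at $\beta$. If $\zeta$ is the first zero of $W$, the reflection principle gives
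\begin{equation}\label{refl}
\Pb(\zeta>a)\le\beta\sqrt{2/(\pi a)},\qquad \Pb(W_a\in dr,\ \zeta>a)\le\beta\, r\,a^{-3/2}\,dr .
\end{equation}

\subsection{Regularized geometry and main results}
The two regularized densities and the associated clocks are
\begin{align*}
m'_t&=(2t-X_t)e^{2X_t-2t},& F'_t(s)&=\int_0^sm'_t(B_r)\,dr,\\
m_t&=\sqrt t\,e^{2X_t-2t},& F_t(s)&=\int_0^sm_t(B_r)\,dr.
\end{align*}
The regularized LBM is $\LB^t=B\circ F_t^{-1}$. Additive functionals are recalled in Section \ref{background}.

\begin{theorem}\label{main}
Assume [A.1-4]. All limits are taken as $t\to\infty$.
\begin{enumerate}
\item Almost surely, $m'_t(x)dx$ converges vaguely to a positive Radon measure $M'$. This measure has full support and does not charge polar sets. In particular it has no atom.
\item Fix $x$. Almost surely in $X$ and $\Pb_x$-almost surely, $F'_t$ converges locally uniformly on $\R_+$ to a continuous, strictly increasing and unbounded function $F'$.
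\item Almost surely in $X$, there is a polar set $N$ such that the conclusion of item 2 holds $\Pb_x$-almost surely for all $x\notin N$, and $F'$ is a positive continuous additive functional with Revuz measure $M'$.

Moreover, for \emph{every} $x\in\R^2$, $\Pb_x$-almost surely, $F'_t(b)-F'_t(a)\to F'(]a,b])$ for all $0<a<b$. Here $F'(ds)$ is an atomless Radon measure on $]0,\infty[$ with full support, and $F'(]1,\infty[)=\infty$. For all Borel $\phi\ge0$,
\begin{equation}\label{revuz}
\E_x\Big[\int_0^\infty\phi(s,B_s)\,F'(ds)\Big]=\int_0^\infty\!\!\int_{\R^2}\phi(s,y)\,p_s(x,y)\,M'(dy)\,ds .
\end{equation}
\item Almost surely in $X$, the critical LBM
$$\LB_v=B_{\gamma_v},\qquad\gamma_v=\inf\big\{s>0;\ \sqrt{2/\pi}\,F'(]0,s])>v\big\},$$
is a strong Markov process on $\R^2$ with continuous paths, symmetric with respect to $M'$.
\item In probability, $m_t(x)dx\to\sqrt{2/\pi}\,M'$ vaguely. For fixed $x$ and $\Pb_x$-almost every path, $(F_t,\LB^t)\to(\sqrt{2/\pi}\,F',\LB)$ locally uniformly, in $\Pb$-probability. Every sequence $t_n\to\infty$ has a subsequence along which, almost surely in $X$, this last convergence holds $\Pb_x$-almost surely for all $x$ outside a polar set.
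\end{enumerate}
\end{theorem}

The next result shows that $N$ cannot be taken empty. Its kernel satisfies all the assumptions [A.1-6] of \cite{RV}.

\begin{theorem}\label{traps}
Let $k(u,x,y)=k_0(u(x-y))$, where $k_0\ge0$ is smooth, positive definite, vanishes outside the unit disc, and $k_0(0)=1$. Almost surely in $X$, there is a dense $G_\delta$ set of points $x$ such that, $\Pb_x$-almost surely, $F'(]0,s])=\infty$ for all $s>0$.
\end{theorem}

\section{The critical LBM from one starting point}\label{fixed}
In this section $D$ is a fixed closed square.

\subsection{A preliminary result about Brownian paths}
Set $\kappa(z)=e^{2\ell(z)}(1+\ell(z))^{-3}$ and $\kappa(0)=\infty$. Define the energy of a finite measure $\mu$ by
$$\En(\mu)=\iint\kappa(x-y)\,\mu(dx)\mu(dy).$$
Since $\kappa$ is bounded below, $\mu(\R^2)^2\le C\En(\mu)$. For a bounded time interval $I$, let $\mu_I=\int_I\delta_{B_s}ds$ be the occupation measure. The only path property needed in this section is the following (compare \cite[Lemma 3.2]{RV}).

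\begin{lemma}\label{energy}
The Lebesgue measure on $D$ has finite energy. For all $x$ and $S>0$, so does $\mu_{[0,S]}$, $\Pb_x$-almost surely.
\end{lemma}

\begin{proof}
We have $\kappa=1$ outside the unit disc, and
$$\int_{|z|\le1}\kappa(z)(1+\ell(z))\,dz=2\pi\int_0^\infty(1+r)^{-2}dr<\infty.$$
This gives the first claim. The function $G(z)=\int_0^Sp_s(0,z)ds$ is integrable and at most $C_S(1+\ell(z))$. Hence $\E_x[\En(\mu_{[0,S]})]\le2S\int\kappa G<\infty$.
\end{proof}

\subsection{The maximum of the field}
Let $\A_\beta$ be the event that $R_t(x)>0$ for all $t\ge0$ and $x\in D$. It increases with $\beta$.

\begin{proposition}\label{max}
For all $\beta\ge1$, $\Pb(\A_\beta^c)\le C\beta^{3/4}e^{-2\beta}$, where $C$ does not depend on $\beta$.
\end{proposition}

\begin{proof}
Let $n\ge0$ be an integer, $Q\subset D$ a closed square of side at most $e^{-n}$, and $z\in Q$. Write $\widetilde\Pb=\widetilde\Pb^{z,n}$ and
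$$\Theta=\sup\{|R_u(y)-R_n(z)|;\ y\in Q,\ n\le u\le n+1\}.$$
We first check that, uniformly in $n,Q,z,\beta$,
\begin{equation}\label{osc}
\widetilde\E[e^{\lambda\Theta}]\le C_\lambda\qquad\text{for all }\lambda>0.
\end{equation}
Under $\widetilde\Pb$, the field $R_u(y)-R_n(z)$ is distributed as $2\sigma_u(y)-2K_n(y,z)-(X_u(y)-X_n(z))$ under $\Pb$. The deterministic part is bounded, by \eqref{cov}. The process $\sup_{y\in Q}|X_u(y)-X_n(z)|$ is a submartingale for $u\ge n$, so Doob's inequality reduces the matter to $u=n+1$. By \eqref{cov}, the field $X_{n+1}(y)-X_n(z)$ has bounded variance on $Q$, and its increments have variance at most $Ce^n|y-y'|$. Dudley's entropy bound then bounds the mean of its supremum, and the Borell-TIS inequality gives the supremum a uniform Gaussian tail \cite[Theorems 1.3.3 and 2.1.1]{AT}. This proves \eqref{osc}.

For each $n$, divide $D$ into $O(e^{2n})$ such squares, each with a marked point $z$. If $\A_\beta$ fails, the first zero of $\min_DR_u$ lies in some interval $]n,n+1]$. Then the event $J=\{\tau_0(z)>n,\ R_n(z)\le\Theta\}$ occurs for one of the squares of generation $n$. On $J$ we have $2R_n(z)\le3\Theta-R_n(z)$. So \eqref{Rw}, H\"older's inequality, \eqref{osc} and \eqref{refl} give
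\begin{align*}
\Pb(J)=\widetilde\E[w_n(z)^{-1};J]&\le Ce^{-2\beta-2n}\,\widetilde\E[e^{12\Theta}]^{1/4}\,\widetilde\E\big[e^{-4R_n(z)/3};\tau_0(z)>n\big]^{3/4}\\
&\le Ce^{-2\beta-2n}\big(\beta(1+n)^{-3/2}\big)^{3/4}.
\end{align*}
Sum over the squares and over $n$. The series $\sum(1+n)^{-9/8}$ converges.
\end{proof}

\subsection{Convergence of the derivative clock}
Fix $\beta\ge1$ and $\alpha\in]0,1/2[$, for instance $\alpha=1/4$. Until the end of this section, constants may depend on both. For $\eta\in[0,1]$ define
$$\tau_\eta=\inf\{t;\ R_t\le\eta\,\sigma_t^\alpha\},\qquad f^\eta_t=(Rw)_{t\wedge\tau_\eta},\qquad g_t^\eta=(1+R_t)\,w_t\,\ind_{\{t<\tau_\eta\}}.$$
We write $f_t=f^0_t=R_tw_t\ind_{\{t<\tau_0\}}$.

If $h(a,r)$ solves $\partial_ah+\frac12\partial_r^2h=0$, It\^o's formula gives
\begin{equation}\label{ito}
d\big[h(\sigma_t,R_t)\,w_t\big]=(2h-\partial_rh)(\sigma_t,R_t)\,w_t\,dX_t .
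\end{equation}
By \eqref{Rw}, $(1+R_t)w_t\le Ce^{2t}$ as long as $R_t\ge0$, so the stopped local martingales below are true martingales. Taking $h=r$, we see that $f^\eta$ is a nonnegative martingale started at $\beta$, whose integrand is at most $2g^\eta$ in absolute value. Therefore, for every finite measure $\mu$ on $D$,
\begin{equation}\label{L2}
\E[\mu(f^\eta_t)^2]\le\beta^2\mu(D)^2+4\iint\Big(\int_0^\infty\E[g^\eta_u(x)g^\eta_u(y)]\,dK_u(x,y)\Big)\mu(dx)\mu(dy).
\end{equation}

The first lemma says that stopping at $\tau_\eta$ costs little. The second bounds the right-hand side of \eqref{L2}.

\begin{lemma}\label{cost}
For all $t$, $\eta$ and $x\in D$, we have $\E[(f_t+f_{\tau_\eta})\ind_{\{\tau_\eta\le t\}}]\le C\eta$. In particular $\E|f_t-f^\eta_t|\le C\eta$.
\end{lemma}

\begin{proof}
Optional stopping, applied first to $f$ and then to $w$, gives
$$\E[f_t;\tau_\eta\le t]=\E[f_{\tau_\eta};\tau_\eta\le t]=\widetilde\E^{x,t}[R_{\tau_\eta};\tau_\eta\le t]=\eta\,\widetilde\E^{x,t}[\sigma_{\tau_\eta}^\alpha;\tau_\eta\le t]\le\eta\,\E[\zeta^\alpha].$$
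The inequality holds because $W$ meets the curve $a\mapsto\eta a^\alpha$ before it hits $0$. The last moment is finite by \eqref{refl}, since $\alpha<1/2$.
\end{proof}

\begin{lemma}\label{twopoint}
Let $\eta\in]0,1]$, let $x\neq y$ be points of $D$, and write $\ell=\ell(x-y)$. Then
$$\sup_{t\ge0}\E[g^\eta_t(x)g^\eta_t(y)]\le Ce^{2\ell-\eta\ell^\alpha},\qquad\int_0^\infty\E[g^\eta_t(x)g^\eta_t(y)]\,dK_t(x,y)\le C_\eta\,\kappa(x-y).$$
\end{lemma}

\begin{proof}
Let $t\le\ell$. By \eqref{Rw}, the inequality $1+r\le e^r$ and the definition of $\tau_\eta$, we have the deterministic bound
$$g^\eta_t(y)\le e^{2\beta+2\sigma_t(y)-\eta\sigma_t(y)^\alpha}\le Ce^{2\ell-\eta\ell^\alpha}.$$
Since $\E[g^\eta_t(x)]\le\E[w_t(x)+f_t(x)]=1+\beta$, the first estimate holds for $t\le\ell$.

For $t\ge\ell$, put $G=(1+R)w$. By \eqref{ito}, $dG=c\,G\,dX$ before $\tau_0$, where $c=2-(1+R)^{-1}\in[1,2]$. Thus, before $\tau=\tau_\eta(x)\wedge\tau_\eta(y)$, the process $G_t(x)G_t(y)e^{-4K_t(x,y)}$ has drift
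$$\big(c_t(x)c_t(y)-4\big)\,G_t(x)G_t(y)\,e^{-4K_t(x,y)}\,dK_t(x,y)\le0.$$
Stopped at $\tau$, it is a nonnegative supermartingale, and it remains one if we send it to $0$ at time $\tau$. Hence
$$\E[g^\eta_t(x)g^\eta_t(y)]\le e^{4(K_\infty-K_\ell)(x,y)}\,\E[g^\eta_\ell(x)g^\eta_\ell(y)],$$
and the prefactor is bounded by [A.3]. The second estimate follows from the first, because $K_\infty(x,y)\le\ell+C$.
\end{proof}

\begin{proposition}\label{UI}
Let $\mu$ be a measure on $D$ with finite energy. Then $\mu(f_t)$ converges almost surely and in $L^1$ to a limit $Z^\beta(\mu)$. For $\eta\in]0,1]$, $\mu(f^\eta_t)$ converges in $L^2$ to a limit $Z^{\beta,\eta}(\mu)$, and
\begin{equation}\label{split}
\E[Z^{\beta,\eta}(\mu)^2]\le C_\eta\,\En(\mu),\qquad\E|Z^\beta(\mu)-Z^{\beta,\eta}(\mu)|\le C\eta\,\mu(D).
\end{equation}
\end{proposition}

\begin{proof}
Both processes are continuous nonnegative martingales, so they converge almost surely. By \eqref{L2} and Lemma \ref{twopoint}, $\E[\mu(f^\eta_t)^2]\le C_\eta\En(\mu)$. By Lemma \ref{cost}, $\mu(f_t)$ is within $C\eta\mu(D)$ of $\mu(f^\eta_t)$ in $L^1$, uniformly in $t$. As $\eta$ is arbitrary, $\mu(f_t)$ is Cauchy in $L^1$.
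\end{proof}

We now remove the barrier.

\begin{proposition}\label{deriv}
Let $\mu\ne0$ be a measure on $D$ with finite energy. Almost surely, $\mu((m'_t)^-)\to0$ and $\mu(m'_t)$ converges to a limit $Z(\mu)\in]0,\infty[$. On $\A_\beta$, we have $Z(\mu)=Z^\beta(e^{2H}\mu)$.
\end{proposition}

\begin{proof}
The nonnegative martingale $\mu(w_t)$ converges. Its limit is $0$, by Proposition \ref{max} and Fatou's lemma, because
$$\E[\mu(w_t);\A_\beta]\le\int\Pb(\zeta>\sigma_t(x))\,\mu(dx)\to0.$$
On $\A_\beta$ we have $m'_t=e^{2H_t}\big(f_t-(\beta+2H_t)w_t\big)$ throughout $D$. Since $H_t\to H$ uniformly, it follows that $\mu(|m'_t-e^{2H}f_t|)\to0$ on $\A_\beta$. This proves everything except positivity.

Since $f_t$ is nondecreasing in $\beta$, we have $Z(\mu)\ge Z^1(e^{2H}\mu)$, and the latter has mean $\mu(e^{2H})>0$. So $\Pb(Z(\mu)=0)<1$. Fix $u$, and for $t>u$ write
\begin{equation}\label{decomp}
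m'_t=e^{2X_u-2u}\,m'_{u,t}+(2u-X_u)e^{2H_t}w_t,
\end{equation}
where $m'_{u,t}=\big(2(t-u)-(X_t-X_u)\big)e^{2(X_t-X_u)-2(t-u)}$. The field $X_u$ is bounded on $D$, and $\mu(w_t)\to0$. So the event $\{Z(\mu)=0\}=\{\mu(|m'_t|)\to0\}$ coincides almost surely with $\{\mu(|m'_{u,t}|)\to0\}$, which is independent of $\mathcal F_u$. As this holds for every $u$, its probability is $0$ or $1$, hence $0$.
\end{proof}

\begin{proof}[Proof of the convergences in items 1 and 2 of Theorem \ref{main}]
Apply Proposition \ref{deriv} to $\varphi(x)dx$, with $\varphi$ in a countable family of nonnegative functions of $C_c(\R^2)$ that determines vague convergence. This gives the convergence to $M'$ and its full support.

Next, fix an integer $S$ and a path for which $\mu_{[0,S]}$ has finite energy (Lemma \ref{energy}). Choose $D$ containing $B([0,S])$. Applying Proposition \ref{deriv} to $\mu_I$ for dyadic intervals $I$, we find that almost surely $F'_t$ converges at the dyadic times of $[0,S]$ to a strictly increasing function.

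To see that this function has no jump, let $I$ run over the dyadic intervals of length $2^{-n}$ in $[0,S]$. By \eqref{split},
$$\E\Big[\max_IZ^\beta(e^{2H}\mu_I)\Big]\le C\eta S+C_\eta\Big(\sum_I\En(\mu_I)\Big)^{1/2}.$$
The sum is at most the integral of $\kappa(B_s-B_{s'})$ over $\{s,s'\le S,\ |s-s'|\le2^{-n}\}$, which tends to $0$. Let $n\to\infty$, then $\eta\to0$, then $\beta\to\infty$. The nonincreasing sequence $\max_IZ(\mu_I)$ therefore tends to $0$ almost surely, and the limit extends to a continuous function $F'$.

Finally, $F'_t$ differs from a nondecreasing function by at most $\mu_{[0,S]}((m'_t)^-)\to0$. Pointwise convergence of monotone functions to a continuous limit on a dense set (containing the endpoints) is uniform. So $F'_t\to F'$ uniformly on $[0,S]$.
\end{proof}

\subsection{The Seneta-Heyde norming}
This subsection is not needed for items 1 to 4 of Theorem \ref{main}.

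\begin{proposition}\label{SH}
If $\mu$ is a measure on $D$ with finite energy, then $\mu(m_t)\to\sqrt{2/\pi}\,Z(\mu)$ in probability.
\end{proposition}

\begin{proof}
We show that $\sqrt{\pi t/2}\,\mu(w_t\ind_{\{t<\tau_0\}})\to Z^\beta(\mu)$ in $L^1$. Applied to $e^{2H}\mu$, this gives the result on each $\A_\beta$.

Fix $\delta>0$, let $T=(1+\delta)t$, and use \eqref{ito} with
$$h(a,r)=\sqrt T\int_0^{r/\sqrt{T-a}}e^{-z^2/2}\,dz .$$
For large $t$, we have $0\le\partial_rh\le C_\delta$ and $0\le h\le C_\delta r$ whenever $r\ge0$ and $a=\sigma_u(x)$ with $u\le t$, $x\in D$. Also $h\to r$ and $\partial_rh\to1$ pointwise as $t\to\infty$. Let $V_u=(h(\sigma,R)w)_{u\wedge\tau_0}$ for $u\le t$.

For $\eta>0$, the martingale $V_{u\wedge\tau_\eta}-f^\eta_u$ starts at $h(0,\beta)-\beta$, which tends to $0$. Its integrand is bounded by $C_\delta g^\eta_u$ and tends to $0$ pointwise. Compute the second moment as in \eqref{L2}. By Lemma \ref{twopoint} and dominated convergence, $\mu(V_{t\wedge\tau_\eta}-f^\eta_t)\to0$ in $L^2$. Since $0\le V\le C_\delta f$, Lemma \ref{cost} gives $\E|V_t-V_{t\wedge\tau_\eta}|\le C_\delta\eta$. Letting $\eta\to0$, we get $\mu(V_t)\to Z^\beta(\mu)$ in $L^1$.

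Now $V_t$ and $\sqrt{\pi t/2}\,w_t\ind_{\{t<\tau_0\}}$ are both at most $\sqrt{\pi T/2}\,w_t\ind_{\{t<\tau_0\}}$. Their means tend to $\beta$, uniformly on $D$, because $\Pb(\zeta>a)\sim\beta\sqrt{2/(\pi a)}$. The mean of the common upper bound tends to $\beta\sqrt{1+\delta}$. Hence their $L^1$ distance is asymptotically at most $2\beta(\sqrt{1+\delta}-1)$. Let $\delta\to0$.
\end{proof}

Applied to $\varphi(x)dx$ and to $\mu_{[0,s]}$, this gives the convergences in probability of $m_t(x)dx$ and of $F_t$ in item 5. The latter is locally uniform because $F_t$ is increasing and $F'$ is continuous.

\section{The critical LBM as a Markov process}\label{markov}

\subsection{Background on additive functionals}\label{background}
A positive continuous additive functional (PCAF) of $B$ is an adapted process $A$ together with a set of paths $\Lambda$, subject to the following conditions. The set $\Lambda$ is stable under the shifts, and $\Pb_x(\Lambda)=1$ for all $x$ outside a polar set. On $\Lambda$, the process $A$ is finite, continuous and nondecreasing, with $A_0=0$ and $A_{s+r}=A_s+A_r\circ\theta_s$.

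Its Revuz measure is the measure $\nu$ such that, for all $s>0$ and Borel $\varphi,\psi\ge0$,
$$\int\psi(x)\,\E_x\Big[\int_0^s\varphi(B_r)\,dA_r\Big]dx=\int_0^s\nu(\varphi P_r\psi)\,dr .$$
If $\nu$ is a Radon measure, then $B$ time-changed by the inverse of $A$ is $\nu$-symmetric \cite[Theorem 6.2.1]{FOT}. We also use two classical facts (see \cite{PS}). A Borel set is polar as soon as all its compact subsets are polar, and the excessive functions of planar Brownian motion are constant.

\subsection{From one starting point to the whole plane}

\begin{lemma}\label{shift}
Let $\Lambda$ be a Borel set of paths such that $\theta_s\Lambda\subset\Lambda$ for all $s$, and $\Pb_0(\Lambda)=1$. Then:
\begin{enumerate}
\item[(a)] for every $x$, $\Pb_x$-almost surely, $\theta_sB\in\Lambda$ for all $s>0$;
\item[(b)] the set $N=\{x;\ \Pb_x(\Lambda)<1\}$ is polar.
\end{enumerate}
\end{lemma}

\begin{proof}
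Since $1=\Pb_0(\theta_1B\in\Lambda)=\int p_1(0,y)\Pb_y(\Lambda)\,dy$, the set $N$ has zero Lebesgue measure. Hence $\Pb_x(\theta_{1/n}B\in\Lambda)=1$ for all $x$ and $n$, which gives (a).

Let $L\subset N$ be compact and let $T=\inf\{s\ge1/n;\ B_s\in L\}$. By (a) and the strong Markov property,
$$0=\Pb_x(T<\infty,\ \theta_TB\notin\Lambda)=\E_x\big[1-\Pb_{B_T}(\Lambda);\ T<\infty\big].$$
The integrand is positive because $B_T\in N$. So $T=\infty$ almost surely, and $L$ is polar.
\end{proof}

Given the field, let $\Lambda$ be the set of paths along which $F'_t$ converges locally uniformly on $\R_+$ to a strictly increasing function $F'$. It is jointly measurable in the field and the path. Since
$$F'_t(s+r)=F'_t(s)+F'_t(r)\circ\theta_s,$$
the set $\Lambda$ is stable under the shifts and $F'$ is additive on it. By Section \ref{fixed}, $\Pb_0(\Lambda)=1$ for almost every field. For such a field, Lemma \ref{shift}(b) says that $F'$ is a PCAF. By Lemma \ref{shift}(a), from every starting point, the formula $F'(]a,b])=F'(b-a)\circ\theta_a$ defines an atomless Radon measure on $]0,\infty[$ with full support. This measure is the limit of the increments of $F'_t$.

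It remains to check that the clock is unbounded. Let $v(x)=1-\E_x[e^{-F'(]0,\infty[)}]$. Then $P_sv(x)=1-\E_x[e^{-F'(]s,\infty[)}]$ increases to $v(x)$ as $s\downarrow0$. So $v$ is excessive, hence constant, and $P_1v=v$. This means that
$$\E_x\Big[e^{-F'(]1,\infty[)}\big(1-e^{-F'(]0,1])}\big)\Big]=0.$$
As $F'(]0,1])>0$, we get $F'(]1,\infty[)=\infty$, $\Pb_x$-almost surely, for every $x$. This completes item 2.

\subsection{The Revuz measure and polar sets}
Fix $x\in\R^2$, $0<a<b$ and a nonnegative $\varphi\in C_c(\R^2)$ supported in a square $D$. Consider
$$\mu=\int_a^b\varphi(B_s)\,\delta_{B_s}\,ds,\qquad\bar\mu(dy)=\E_x[\mu(dy)]=\varphi(y)\Big(\int_a^bp_s(x,y)\,ds\Big)dy .$$
Both measures have finite energy, the first one $\Pb_x$-almost surely. By Fubini's theorem, $\E_x[\mu(e^{2H}f_t)]=\bar\mu(e^{2H}f_t)$.

For almost every path, $\mu(e^{2H}f_t)$ converges in $L^1(\Pb)$ by Proposition \ref{UI}, and its mean is bounded by a constant. So it also converges in $L^1(\Pb\otimes\Pb_x)$, and almost surely in $X$,
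$$\E_x[Z^\beta(e^{2H}\mu)]=Z^\beta(e^{2H}\bar\mu).$$
The event $\A_\beta$ depends only on the field. On this event, by Proposition \ref{deriv}, the identity reads
\begin{equation}\label{rev1}
\E_x\Big[\int_a^b\varphi(B_s)\,F'(ds)\Big]=\int_a^b\!\!\int\varphi(y)\,p_s(x,y)\,M'(dy)\,ds .
\end{equation}
Letting $\beta\to\infty$, we obtain \eqref{rev1} almost surely.

By Fubini's theorem, for almost every field, \eqref{rev1} holds for Lebesgue-almost every $x$, all rational $0<a<b$ and all $\varphi$ in our countable family. Applying $P_r$ to both sides replaces $(a,b)$ by $(a+r,b+r)$, and yields an identity valid for \emph{every} $x$. Letting $r$ run over the positive rationals, we get \eqref{revuz} for every $x$.

Integrating \eqref{revuz} against $\psi(x)dx$ shows that $M'$ is the Revuz measure of $F'$. If $\phi$ is the indicator of a polar set, the left-hand side of \eqref{revuz} vanishes, so $M'$ does not charge that set. Items 1 and 3 are proved.

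\subsection{Properties of the critical LBM}
The event $\{F'(]0,s])<\infty\}$ does not depend on $s>0$. By Blumenthal's law, its $\Pb_x$-probability is $0$ or $1$. Let $N_\infty\subset N$ be the set of points where it is $0$.

If $x\notin N_\infty$, then $s\mapsto F'(]0,s])$ is a homeomorphism of $\R_+$, and $B$ never visits $N_\infty$. If $x\in N_\infty$, then $\gamma\equiv0$ and $\LB$ stays at $x$. In both cases, $(\gamma_v)$ is a continuous nondecreasing family of finite stopping times, and $\gamma_{v+v'}=\gamma_v+\gamma_{v'}\circ\theta_{\gamma_v}$. So $\LB$ is continuous.

If $U$ is a finite stopping time of the time-changed filtration, then $\gamma_U$ is a stopping time of $B$. The strong Markov property of $B$ at $\gamma_U$ is that of $\LB$ at $U$. Symmetry follows from item 3 and Section \ref{background}. This proves item 4.

If increasing continuous functions converge locally uniformly to a homeomorphism of $\R_+$, then their inverses converge locally uniformly too. So the convergence of $F_t$ implies that of $\LB^t$. Finally, given $t_n\to\infty$, extract a subsequence along which $F_{t_n}\to\sqrt{2/\pi}\,F'$ holds $\Pb\otimes\Pb_0$-almost surely. Apply Lemma \ref{shift} to the set of paths in $\Lambda$ along which this convergence holds. This gives item 5, and completes the proof of Theorem \ref{main}.\qed

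\begin{remark}
By \eqref{revuz}, $N_\infty$ contains no point $x$ with $\int\ell(x-y)M'(dy)<\infty$. The same formula shows that, from any $x\notin N_\infty$, the LBM spends no time in a given $M'$-null set. In other words, its resolvent is absolutely continuous with respect to $M'$.
\end{remark}

\section{Further remarks: size of balls and traps}\label{further}

\subsection{The size of balls around typical points}
The decay of balls which is an input in \cite{RV} (see Corollary 4.12 there) is here a by-product of Lemma \ref{twopoint}.

\begin{proposition}
Assume [A.1-4] and let $0<\alpha'<1/2$. Almost surely, for $M'$-almost every $x$,
$$\sup_{r<1}M'(B(x,r))\,e^{(\ln1/r)^{\alpha'}}<\infty.$$
\end{proposition}

\begin{proof}
Take $\alpha\in]\alpha',1/2[$. The measures $f_t\ind_{\{t<\tau_\eta\}}dx$ on $D$ are nonnegative supermartingales. Along integer $t$ they converge weakly, almost surely, to measures $M^\eta\le M^0$. On $\A_\beta$ we have $M'=e^{2H}M^0$ in the interior of $D$. For $\eta>0$, Fatou's lemma and Lemmas \ref{cost} and \ref{twopoint} give
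$$\E[(M^0-M^\eta)(D)]\le C\eta,\qquad\E\iint e^{\ell(x-y)^{\alpha'}}M^\eta(dx)M^\eta(dy)<\infty .$$
So the claimed bound holds for $M^\eta$ at $M^\eta$-almost every $x$. By Besicovitch's differentiation theorem, $M^\eta(B(x,r))/M^0(B(x,r))$ has a positive limit as $r\to0$ at $M^\eta$-almost every $x$. Hence the bound holds for $M^0$, outside a set of $M^0$-measure at most $(M^0-M^\eta)(D)$. Let $\eta\to0$.
\end{proof}

\subsection{The existence of traps}
We take the kernel of Theorem \ref{traps}, so that $\sigma_t=t$ and $H=0$. Constants no longer depend on $\beta$. Let $\xi=Z(\mu)$, where $\mu$ is the Lebesgue measure on $D=[0,1]^2$.

\begin{lemma}\label{tail}
There is $c>0$ such that $\Pb(\xi>\lambda)\ge c\,\lambda^{-1}(1+\ln\lambda)^{-3/4}$ for all $\lambda\ge1$.
\end{lemma}

\begin{proof}
Use \eqref{L2} with $\eta=0$. By Cauchy-Schwarz and stationarity,
$$\E[g^0_u(x)g^0_u(y)]\le\E[g^0_u(x)^2]=e^{2\beta+2u}\,\E[(1+W_u)^2e^{-2W_u};\zeta>u].$$
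Moreover $dK_u(x,y)=k_0(e^u(x-y))\,du$ and $\iint_{D^2}k_0(e^u(x-y))\,dxdy\le\pi e^{-2u}$. The Green function of $W$ killed at $0$ is $2(r\wedge\beta)$, so
$$\E[Z^\beta(\mu)^2]\le\beta^2+Ce^{2\beta}\int_0^\infty r(1+r)^2e^{-2r}\,dr\le Ce^{2\beta}.$$
The variable $\Delta=Z^{\beta+1}(\mu)-Z^\beta(\mu)$ satisfies $0\le\Delta\le\xi$, $\E[\Delta]=1$ and $\E[\Delta^2]\le Ce^{2\beta}$. It vanishes on $\A_\beta$. Let $\lambda=c_0\,\beta^{-3/4}e^{2\beta}$ with $c_0$ small. By Proposition \ref{max}, $\E[\Delta;\Delta\le\lambda]\le\lambda\Pb(\A_\beta^c)\le1/2$. Cauchy-Schwarz then gives
$$\Pb(\xi>\lambda)\ge\Pb(\Delta>\lambda)\ge\frac1{4\E[\Delta^2]}\ge ce^{-2\beta}=c\,c_0\,\lambda^{-1}\beta^{-3/4}.$$
This covers all large $\lambda$, for which $\beta\le\ln\lambda$. The other values follow by adjusting $c$.
\end{proof}

\begin{lemma}\label{heavy}
Let $U$ be a closed square. With probability tending to $1$ as $n\to\infty$, $U$ contains a closed square $Q$ of side $e^{-n}$ with $M'(Q)\ge n^{-0.95}$.
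\end{lemma}

\begin{proof}
Consider the closed squares $Q\subset U$ of the grid $e^{-n}\mathbb Z^2$, and set $a_Q=e^{-2n}\min_Qw_n$. By \eqref{decomp} with $u=n$,
$$M'(Q)\ge a_Q\,\xi_Q,\qquad\text{where}\quad\xi_Q=e^{2n}\lim_{t\to\infty}\int_Q|m'_{n,t}(x)|\,dx .$$
The field $(X_{n+t}-X_n)(e^{-n}\cdot)$ is a copy of $X$, independent of $\mathcal F_n$, with range of dependence $1$. So each $\xi_Q$ has the law of $\xi$. For squares at mutual distance at least $e^{-n}$, these variables are independent of each other and of $\mathcal F_n$.

Let $\delta=1/200$. Call a point $x\in Q$ \emph{good} if
$$\sup_Q|X_n-X_n(x)|\le\delta\ln n\qquad\text{and}\qquad X_n(x)\ge2n-n^{1/2+\delta}.$$
By \eqref{osc} and the Gaussian tail bound, $x$ is bad with $\widetilde\Pb^{x,n}$-probability at most $C/n$. So the integral of $w_n$ over the bad points has mean at most $C/n$. By Proposition \ref{SH}, applied on a smaller square inside $U$, the integral of $w_n$ over the good points exceeds $4n^{-1/2-\delta}$ with probability tending to $1$.

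If $Q$ contains a good point and $n$ is large, then
$$a_Q\ge n^{-2\delta}\int_Qw_n\ind_{\rm good}\,dx\qquad\text{and}\qquad\ln(1/a_Q)\le3n^{1/2+\delta}.$$
Split these squares into four classes according to the parities of their coordinates, and keep the class with the largest $\sum a_Q$. This choice is $\mathcal F_n$-measurable, and $\sum a_Q\ge n^{-1/2-3\delta}$ with probability tending to $1$.

Now condition on $\mathcal F_n$. If some $a_Q\ge n^{-0.9}$, then $M'(Q)\ge n^{-0.95}$ with probability at least $\Pb(\xi\ge n^{-0.05})$, which tends to $1$. Otherwise, by Lemma \ref{tail} and independence, the probability that $a_Q\xi_Q\le n^{-0.9}$ for all $Q$ in the class is at most
$$\exp\Big(-c\,n^{0.9}\,n^{-3/8-\delta}\sum a_Q\Big)\le\exp(-c\,n^{0.005}),$$
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{traps}]
Fix a field for which Theorem \ref{main} holds, and for which every square with rational vertices contains the heavy squares of Lemma \ref{heavy} for infinitely many $n$. Let
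$$\chi(x)=\E_x[e^{-F'(]0,1])}]=\inf_{0<a<1}\E_x[e^{-F'(]a,1])}].$$
Each function in the infimum is the image under $P_a$ of a bounded function, so it is continuous. Thus $\chi$ is upper semicontinuous.

For $0<a<1$ we have, pathwise,
$$\int_a^1e^{-F'(]s,s+1])}\,F'(ds)\le\int_a^1e^{-F'(]s,1])}\,F'(ds)\le1.$$
By the strong Markov property, the optional projection of $e^{-F'(]s,s+1])}$ is $\chi(B_s)$. Take expectations, use \eqref{revuz}, and let $a\to0$. We obtain, for every $x$,
$$\int\chi(y)\Big(\int_0^1p_s(x,y)\,ds\Big)M'(dy)\le1.$$
Suppose that $\chi\ge1/j$ on some square. Take a heavy square $Q$ of side $e^{-n}$ inside it, and $x\in Q$. For $y\in Q$ we have $\int_0^1p_s(x,y)ds\ge cn$, so the left-hand side is at least $cn^{0.05}/j$. This is impossible for large $n$.

Hence each open set $\{\chi<1/j\}$ is dense. By Baire's theorem, $\{\chi=0\}=N_\infty$ is a dense $G_\delta$ set.
\end{proof}

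\begin{remark}
No other version of the clock avoids this. Suppose that a nonnegative functional agrees with the PCAF of $M'$ from Lebesgue-almost every point, and is additive from every point, even only in law as in \cite[Theorem 4.18]{RV}. Then its increment over $]a,s]$ has the law of $F'(]a,s])$ under every $\Pb_x$. Letting $a\to0$ shows that it is infinite when started from $N_\infty$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AT} R. Adler, J. Taylor, \emph{Random fields and geometry}, Springer, 2007.
\bibitem{AS} E. A\"id\'ekon, Z. Shi, The Seneta-Heyde scaling for the branching random walk, \emph{Ann. Probab.} 42 (2014).
\bibitem{AK} S. Andres, N. Kajino, Continuity and estimates of the Liouville heat kernel with applications to spectral dimensions, \emph{Probab. Theory Related Fields} 166 (2016), arXiv:1407.3240.
\bibitem{BKNSW} J. Barral, A. Kupiainen, M. Nikula, E. Saksman, C. Webb, Critical Mandelbrot cascades, \emph{Comm. Math. Phys.} 325 (2014).
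\bibitem{Ber15} N. Berestycki, Diffusion in planar Liouville quantum gravity, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51 (2015).
\bibitem{Ber17} N. Berestycki, An elementary approach to Gaussian multiplicative chaos, \emph{Electron. Commun. Probab.} 22 (2017).
\bibitem{BM} P. Boutaud, P. Maillard, A revisited proof of the Seneta-Heyde norming for branching random walks under optimal assumptions, \emph{Electron. J. Probab.} 24 (2019).
\bibitem{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, Critical Gaussian multiplicative chaos: convergence of the derivative martingale, \emph{Ann. Probab.} 42 (2014).
\bibitem{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield, V. Vargas, Renormalization of critical Gaussian multiplicative chaos and KPZ relation, \emph{Comm. Math. Phys.} 330 (2014).
\bibitem{FOT} M. Fukushima, Y. Oshima, M. Takeda, \emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, 2011.
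\bibitem{GRV} C. Garban, R. Rhodes, V. Vargas, Liouville Brownian motion, \emph{Ann. Probab.} 44 (2016).
\bibitem{Lac3} H. Lacoin, Convergence in law for complex Gaussian multiplicative chaos in phase III, \emph{Ann. Probab.} 50 (2022).
\bibitem{Lac1} H. Lacoin, Critical Gaussian multiplicative chaos revisited, arXiv:2209.06683.
\bibitem{Lac2} H. Lacoin, Critical Gaussian multiplicative chaos for singular measures, arXiv:2304.05781.
\bibitem{PS} S. Port, C. Stone, \emph{Brownian motion and classical potential theory}, Academic Press, 1978.
\bibitem{RV} R. Rhodes, V. Vargas, Liouville Brownian motion at criticality, \emph{Potential Anal.} 43 (2015), arXiv:1311.5847. Statement numbers refer to the arXiv version.
\bibitem{Wong} M. D. Wong, Power variations of critical Gaussian multiplicative chaos and their spectral applications, arXiv:2609.35681.
\end{thebibliography}

\end{document}
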